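\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}

\title{Sharp threshold for global and localized solutions of the nonlocal Gross-Pitaevskii equation with a parabolic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cauchy problem for the nonlocal Gross-Pitaevskii equation with a parabolic potential and a gain term is studied through the unreduced Ablowitz-Kaup-Newell-Segur system. Every initial value in $L^1\cap L^2$ with $L^1$ norm at most $1$ is shown to give a global solution. The constant $1$ is optimal for both signs of the nonlinearity: there are smooth compactly supported data with norm arbitrarily close to $1$ that blow up. As a consequence, the space-time localization known for classical solitons holds for all nonlocal solutions with Schwartz data up to the threshold. The threshold also applies to the nonlocal nonlinear Schr\"odinger equation without potential.
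\end{abstract}

\section{Introduction}

The Gross-Pitaevskii (GP) equation \cite{Gross,Pitaevskii} is the mean field model of a Bose-Einstein condensate, in which a cubic nonlinear Schr\"odinger (NLS) equation is coupled to an external potential. In one space dimension a parabolic potential is compatible with integrability if a suitable gain is added \cite{Gupta,Serkin}. After Ablowitz and Musslimani \cite{AM} found the nonlocal NLS equation, nonlocal GP equations were studied as well \cite{ZZM,LWZ}.

The subject of this paper is the Cauchy problem
\begin{equation}\label{GP}
iq_t+q_{xx}-2\beta q^2q^*(\sigma x,t)+(\delta x^2+i\alpha)q=0,\qquad q(x,0)=q_0(x).
\end{equation}
Here $\beta,\sigma=\pm1$, $\delta\in\R$, the star is complex conjugation, and $\alpha(t)$ is a real solution of
\begin{equation}\label{alpha}
\alpha_t+2\alpha^2=2\delta
\end{equation}
on its maximal interval $\mathcal I\ni0$. The equation is classical for $\sigma=1$ and nonlocal for $\sigma=-1$. Liu, Wu and Zhang \cite{LWZ} constructed double Wronskian solutions of \eqref{GP} for $\delta>0$ and found that the classical ones are localized in both space and time. For the nonlocal equation they gave formulas and illustrations. This leaves open which initial values produce localized nonlocal waves, and which produce singularities.

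The difficulty is that the conserved quantities of the nonlocal equation have no sign. Most of what is known concerns the nonlocal NLS equation, $\delta=\alpha=0$. Genoud \cite{Genoud} rescaled singular solitons to obtain blow-up from data that are small in any $H^s$, $s\geq 0$. Their scale invariant $L^1$ norm is at least $\pi$. Global existence for small $L^1$ norm was proved in weighted $H^1$ spaces by Zhao and Fan \cite{ZF}, who assume $\|q_0\|_1<1/6$, and by Rybalko and Shepelsky \cite{RS2}, whose constant is about $0.53$. The latter paper also describes the blow-up points of perturbed multisolitons when the two half-planes contain equally many eigenvalues. Recently Takaoka \cite{Takaoka} weakened the weight to $(1+|x|)^{s}$, $s>1/2$, for sufficiently small $\|q_0\|_1$. Masaki, Segata and Uriya \cite{MSU} treated the unreduced system with small exponentially decaying data. Chen, Lu and Wang \cite{CLW} obtained global solutions in very rough spaces when the Fourier transform of $q_0$ is supported on a half-line. To our knowledge the optimal $L^1$ constant has not been determined.

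Our aim is to show that this constant equals $1$, for every $\delta$, every $\alpha$ and both signs of $\beta$. If $q_0\in L^1\cap L^2$ and $\|q_0\|_1\leq1$, the solution exists on all of $\mathcal I$ and obeys a pointwise bound with an absolute constant. No derivative or weight is required. For each $\varepsilon>0$ there is $q_0\in C_c^\infty$ with $\|q_0\|_1<1+\varepsilon$ that blows up. The first statement rests on an inequality for the scattering matrix (Lemma \ref{lem-key}). The second rests on a blow-up mechanism in which a single unpaired eigenvalue interacts with the radiation (Theorem \ref{th-blow}).

The plan is the following. Sec.~\ref{sec-2} relates \eqref{GP} to the Ablowitz-Kaup-Newell-Segur (AKNS) system and recalls the facts we need. Sec.~\ref{sec-3} states two theorems for the unreduced system and derives the threshold by reduction. Localization is discussed in Sec.~\ref{sec-4}, and Sec.~\ref{sec-5} concludes. The two longer proofs are in the appendices.

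\section{The GP equation and the AKNS system}\label{sec-2}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$. The letter $K$ denotes absolute constants, and $X\lesssim Y$ means $X\leq KY$. Put
\begin{equation}\label{lens}
\ell(t)=\exp\Bigl(2\int_0^t\alpha\Bigr),\quad y=\frac{x}{\ell(t)},\quad s=\int_0^t\ell^{-2},\quad
q(x,t)=\frac{e^{i\alpha x^2/2}}{\ell(t)}\,u(y,s).
\end{equation}
This is the gauge transformation of \cite{Gupta,LWZ} followed by a dilation, that is, a lens transformation (cf.~\cite{Niederer,Kundu}). By \eqref{alpha}, the function $Q=qe^{-i\alpha x^2/2}$ satisfies
\[
iQ_t+Q_{xx}-2\beta Q^2Q^*(\sigma x,t)+2i\alpha(xQ)_x=0,
\]
and $Q=u/\ell$ gives $iQ_t+2i\alpha(xQ)_x=i\ell^{-3}u_s$. Hence \eqref{GP} is equivalent to the AKNS system
\begin{equation}\label{AKNS}
iu_s+u_{yy}-2u^2v=0,\qquad iv_s-v_{yy}+2uv^2=0
\end{equation}
under the reduction
\begin{equation}\label{red}
v(y,s)=\beta u^*(\sigma y,s).
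\end{equation}
Note that $|u_0|=|q_0|$, where $u_0,v_0$ denote the values at $s=0$.

Solutions of \eqref{AKNS} are understood in $C_sL^2_y\cap L^4_{s,\mathrm{loc}}L_y^\infty$, and solutions of \eqref{GP} are their images under \eqref{lens}. The local theory of Tsutsumi \cite{Tsutsumi} uses only that the nonlinearity is cubic, so it applies to \eqref{AKNS} (cf.~\cite{Takaoka,MSU}). Data with $L^2$ norms at most $\Lambda$ have a unique maximal solution. It exists at least for $|s|\leq c_0\Lambda^{-4}$, with an absolute $c_0>0$, and its $L^2$ norms are $\lesssim\Lambda$ there. On compact subintervals of its lifespan it depends continuously on the data in $L^2$. If the lifespan ends at a finite time, then $\|u\|_2+\|v\|_2\to\infty$, and we say that the solution \emph{blows up}. Schwartz data stay Schwartz throughout the lifespan. By uniqueness, \eqref{red} is preserved.

Next we recall the direct scattering theory for Schwartz solutions \cite{AKNS,BC,FT}. Let $\sigma_3=\mathrm{Diag}[1,-1]$, $\theta=ky+2k^2s$ and $E=e^{2i\theta}$. Let $\mu$ and $\tilde\mu$ be the solutions of
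\[
\mu_y=-ik[\sigma_3,\mu]+\begin{pmatrix}0&u\\ v&0\end{pmatrix}\mu
\]
that tend to $I$ as $y\to-\infty$ and $y\to+\infty$, respectively. For real $k$,
\begin{equation}\label{scat}
\mu=\tilde\mu\begin{pmatrix}a&b/E\\ cE&d\end{pmatrix},\qquad ad-bc=1,\qquad \det\mu=\det\tilde\mu=1,
\end{equation}
where $a,b,c,d$ depend only on $k$, and $b,c$ are Schwartz functions. Denote columns by superscripts. Then $\mu^{(1)},\tilde\mu^{(2)}$ and $a=\det(\mu^{(1)},\tilde\mu^{(2)})$ are analytic in $\C_+$, while $\tilde\mu^{(1)},\mu^{(2)}$ and $d=\det(\tilde\mu^{(1)},\mu^{(2)})$ are analytic in $\C_-$. All are continuous up to $\R$. As $k\to\infty$ in the respective closed half-planes, the columns differ from those of $I$ by $O(k^{-1})$, and
\begin{equation}\label{large}
\tilde\mu_{12}=\frac{u}{2ik}+O(k^{-2}),\qquad \mu_{12}=\frac{u}{2ik}+O(k^{-2}).
\end{equation}
The zeros of $a$ in $\C_+$ and of $d$ in $\C_-$ are called eigenvalues. At a zero of $a$, the column $\mu^{(1)}$ is a nonzero multiple of $E\tilde\mu^{(2)}$. At a zero of $d$, the column $\mu^{(2)}$ is a nonzero multiple of $E^{-1}\tilde\mu^{(1)}$. These multiples do not depend on $(y,s)$.

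We use the following notation for ordered integrals:
\[
[f_1f_2\cdots f_n]=\int_{y_1>y_2>\dots>y_n}f_1(y_1)f_2(y_2)\cdots f_n(y_n)\,dy_1\cdots dy_n .
\]
Inside the brackets a power means repetition of a word. With $f=u_0e^{2iky}$ and $g=v_0e^{-2iky}$, Picard iteration gives
\begin{equation}\label{series}
a=1+\sum_{n\geq1}[(fg)^n],\quad b=\sum_{n\geq0}[f(gf)^n],\quad c=\sum_{n\geq0}[g(fg)^n],\quad d=1+\sum_{n\geq1}[(gf)^n].
\end{equation}
These series converge for all $L^1$ data. They depend continuously on the data in $L^1$, uniformly on $\R$ for $b$ and $c$, on $\overline{\C}_+$ for $a$, and on $\overline{\C}_-$ for $d$.

\section{Global solutions and blow-up}\label{sec-3}

As in \cite{LWZ}, we treat the unreduced system first and impose \eqref{red} afterwards.

\subsection{The unreduced system}

\begin{theorem}\label{th-global}
Let $u_0,v_0\in L^1\cap L^2$ with $\|u_0\|_1\leq1$ and $\|v_0\|_1\leq1$, and put $\Lambda=\max(\|u_0\|_2,\|v_0\|_2)$. Then the solution of \eqref{AKNS} exists for all $s\in\R$, and for $s\neq0$
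\begin{equation}\label{bound}
\|u(s)\|_\infty+\|v(s)\|_\infty\leq K\bigl(|s|^{-1/2}+\Lambda^2\bigr).
\end{equation}
\end{theorem}

The proof is given in Appendix \ref{app-A}. Since $(u,v)\mapsto(\gamma u,v/\gamma)$ preserves \eqref{AKNS}, the condition $\|u_0\|_1\|v_0\|_1\leq1$ is already enough for global existence.

\begin{theorem}\label{th-blow}
Let $u_0,v_0\in C_c^\infty(\R)$ satisfy the following conditions.
\begin{itemize}
\item[\rm(H1)] $ad\neq0$ on $\R$, and all eigenvalues are simple.
\item[\rm(H2)] The function $a$ has a zero $k_1=\xi+i\kappa$, $\kappa>0$, such that every other eigenvalue, in either half-plane, has real part larger than $\xi$.
\item[\rm(H3)] $b(\xi)c(\xi)\neq0$.
\end{itemize}
Then the solution of \eqref{AKNS} blows up at a finite positive time.
\end{theorem}

This is proved in Appendix \ref{app-B}. Under the classical reduction $k_1^*$ is an eigenvalue together with $k_1$, so (H2) never holds. The nonlocal reduction imposes no such pairing.

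\subsection{Reduction to the nonlocal GP equation}

We can now state the main result.

\begin{theorem}\label{th-main}
Let $\sigma=-1$, $\beta=\pm1$, $\delta\in\R$, and let $\alpha$ be any real solution of \eqref{alpha}.
\begin{itemize}
\item[\rm(i)] If $q_0\in L^1\cap L^2$ and $\|q_0\|_1\leq1$, then the solution of \eqref{GP} exists on the whole interval $\mathcal I$, and for $t\neq0$
\begin{equation}\label{qbound}
\|q(t)\|_\infty\leq \frac{K}{\ell(t)}\bigl(|s(t)|^{-1/2}+\|q_0\|_2^2\bigr).
\end{equation}
\item[\rm(ii)] For every $\varepsilon>0$ and every positive $t_1\in\mathcal I$ there are $q_0\in C_c^\infty(\R)$ and $t_0\in(0,t_1)$ such that $\|q_0\|_1<1+\varepsilon$ and $\|q(t)\|_2\to\infty$ as $t\uparrow t_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{th-global} and \eqref{lens}, because $u_0$ and $v_0=\beta u_0^*(-y)$ have the same $L^p$ norms as $q_0$.

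For (ii), start from
\begin{equation}\label{example}
u_0(y)=\frac{m\,2^ny^{n-1}e^{-2y}}{(n-1)!}\quad(y>0),\qquad u_0(y)=0\quad(y\leq0),
\end{equation}
and $v_0(y)=\beta u_0(-y)$. Then $\|u_0\|_1=m$. The support of $v_0$ lies to the left of that of $u_0$, so every word in \eqref{series} containing $gf$ vanishes. Therefore
\[
b=\frac{m}{(1-ik)^n},\qquad c=\beta b,\qquad a=1+\frac{\beta m^2}{(1-ik)^{2n}},\qquad d=1 .
\]
The zeros of $a$ are simple and equal
\[
k=-m^{1/n}\sin\phi+i\bigl(m^{1/n}\cos\phi-1\bigr),\qquad e^{2in\phi}=-\beta,\quad -\pi<\phi\leq\pi .
\]
Since $\cos^n(\pi/2n)\to1$, we can fix $n\geq2$ and then $m$ such that
\[
\bigl(\cos(\pi/2n)\bigr)^{-n}<m<1+\varepsilon .
\]
By avoiding finitely many values of $m$ we also ensure that no zero is real. One of $\phi=0$ and $\phi=\pi/2n$ is admissible, and it gives a zero in $\C_+$. All zeros in $\C_+$ have $|\phi|<\pi/2$, so their real parts are distinct. Moreover $bc\neq0$ on $\R$. Thus (H1)--(H3) hold, with $k_1$ the leftmost zero in $\C_+$.

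By the continuity of \eqref{series} and Rouch\'e's theorem, (H1)--(H3) persist under small $L^1$ perturbations. We may therefore replace $u_0$ by a function in $C_c^\infty$ with norm less than $1+\varepsilon$, keeping $v_0=\beta u_0^*(-y)$. By Theorem \ref{th-blow} the solution blows up at some $s_0>0$. The scaling $u\mapsto\gamma u(\gamma y,\gamma^2s)$ preserves the equation and the $L^1$ norm, so we can arrange that $s_0<s(t_1)$. Then $q_0=e^{i\alpha(0)x^2/2}u_0$ has the required properties.
\end{proof}

\noindent\textit{Remark 1~} For $\delta=\alpha=0$ we have $\mathcal I=\R$, $\ell=1$ and $s=t$. Theorem \ref{th-main} then gives the sharp threshold for the nonlocal NLS equation of \cite{AM}.

\smallskip
\noindent\textit{Remark 2~} The proofs in \cite{ZF,Takaoka} use that the reflection coefficients $c/a$ and $b/d$ have modulus less than $1$. For \eqref{example} with $\beta=-1$ one has $|c(0)/a(0)|=m/(1-m^2)$, which reaches $1$ at $m=(\sqrt5-1)/2$. At $m=1$ we even have $a(0)=0$. Part (i) thus includes data with a spectral singularity.

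\section{Localized dynamics of general solutions}\label{sec-4}

In this section we take the coefficients used in \cite{LWZ}, namely $\delta=\nu^2$ with $\nu>0$ and $\alpha=\nu\tanh2\nu t$. Then $\mathcal I=\R$, and \eqref{lens} gives
\begin{equation}\label{mod}
|q(x,t)|=\sech(2\nu t)\,\Bigl|u\Bigl(x\sech2\nu t,\ \frac{\tanh2\nu t}{2\nu}\Bigr)\Bigr| .
\end{equation}
We call a nonzero solution \emph{space-time localized} if it has two properties. First, for each $n\geq 0$ there is a constant $K_n$, depending on the solution, with
\begin{equation}\label{loc1}
|q(x,t)|\leq K_n\sech(2\nu t)\,\bigl(1+|x|\sech2\nu t\bigr)^{-n},\qquad (x,t)\in\R^2 .
\end{equation}
Second, there are nonzero Schwartz functions $u_\pm$ such that
\begin{equation}\label{loc2}
\sup_{y\in\R}\Bigl|\cosh(2\nu t)\,|q(y\cosh2\nu t,t)|-|u_\pm(y)|\Bigr|=O(e^{-4\nu|t|}),\qquad t\to\pm\infty .
\end{equation}
For $n=1$, \eqref{loc1} reads $|q|\leq K_1/(|x|+\cosh2\nu t)$, so $q$ decays in all directions of the $(x,t)$ plane. By \eqref{loc2}, the rate $\sech2\nu t$ is exact.

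Both properties hold whenever $u$ is a nonzero Schwartz solution on the closed interval $|s|\leq1/(2\nu)$. Indeed, \eqref{loc1} follows from \eqref{mod}. For \eqref{loc2}, take $u_\pm=u(\cdot,\pm1/(2\nu))$, which are nonzero by uniqueness. Then use that $u_s$ is bounded and $1/(2\nu)-|s(t)|=O(e^{-4\nu|t|})$.

\subsection{Classical case}

For $\sigma=1$ the norm $\|u\|_2$ is conserved, so $u$ is global. Hence every nonzero Schwartz initial value gives a space-time localized solution. This is a direct consequence of the known transformation \eqref{lens}, and we record it for comparison. It shows that the localization found in \cite{LWZ} does not depend on the Wronskian structure.

\subsection{Nonlocal case}

\begin{theorem}\label{th-loc}
Let $\sigma=-1$, $\beta=\pm1$ and $\nu>0$. Every nonzero Schwartz function $q_0$ with $\|q_0\|_1\leq1$ gives a space-time localized solution of \eqref{GP}. For every $q_0\in L^1\cap L^2$ with $\|q_0\|_1\leq1$,
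\[
\|q(t)\|_\infty\leq K\sech(2\nu t)\Bigl(\sqrt{2\nu\coth2\nu|t|}+\|q_0\|_2^2\Bigr),\qquad t\neq0 .
\]
Neither statement holds with $1$ replaced by a larger number.
\end{theorem}

\begin{proof}
By Theorem \ref{th-global}, $u$ is global, which gives the first statement. The second is \eqref{qbound}. The solutions in Theorem \ref{th-main}(ii) cease to exist in finite time, which gives the last.
\end{proof}

\noindent\textit{Remark 3~} The threshold cannot be read off from the one-soliton solutions. At $t=0$ the decaying nonlocal soliton of \cite{AM,LWZ} has the form
\[
|q|^2=\frac{2(k-l)^2e^{-2(k+l)x}}{\cosh2(k-l)x+\cos\phi},\qquad k,l,\phi\in\R,\quad kl<0 .
\]
Thus $|q|\geq|k-l|e^{-(k+l)x}\sech(k-l)x$. Averaging over $\pm x$ gives $\|q\|_1\geq\pi$.

\section{Conclusion}\label{sec-5}

We have shown that, among initial values in $L^1\cap L^2$, the closed unit ball of $L^1$ is the largest ball about the origin in which all solutions of the nonlocal GP equation are global. This holds for every potential and gain allowed by \eqref{alpha}, including the nonlocal NLS equation. For the coefficients of \cite{LWZ}, all nonzero Schwartz data in this ball give space-time localized waves. Not every larger initial value blows up, since even data solve the classical equation. We have not determined the blow-up rate. For $\delta=\alpha=0$ the estimate \eqref{qbound} gives boundedness at large times but no decay, and the long-time behavior of data with a spectral singularity at the threshold remains to be studied.

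\appendix

\section{Proof of Theorem \ref{th-global}}\label{app-A}

Two lemmas on the scattering data come first. Put $U=|u_0|$, $V=|v_0|$ and
\[
m_1=\|u_0\|_1,\qquad m_2=\|v_0\|_1,\qquad m_3=[UVU]+[VUV].
\]
We also write $U_<(y)=\int_{-\infty}^yU$ and $U_>(y)=\int_y^\infty U$, and likewise for $V$.

\begin{lemma}\label{lem-key}
If $m_1,m_2\leq1$, then for all real $k$
\begin{equation}\label{key}
|b-c^*|\leq m_1+m_2-\frac{m_3}{30},\qquad \max(|b|,|c|)\leq1+2m_3 .
\end{equation}
\end{lemma}

\begin{proof}
We first bound the terms of degree five and higher in \eqref{series}. We may assume $m_1,m_2>0$. In $[U(VU)^n]$, let $y_1<\dots<y_n$ be the arguments of $V$ and put $z_j=U_<(y_j)$. Integrating out the arguments of $U$ produces the weight
\[
z_1(z_2-z_1)\cdots(z_n-z_{n-1})(m_1-z_n)\leq m_1\prod_{j=1}^n\frac{z_j(m_1-z_j)}{m_1}.
\]
Here we used $z_{j+1}-z_j\leq z_{j+1}(m_1-z_j)/m_1$. It follows that
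\begin{equation}\label{fact}
[U(VU)^n]\leq m_1\frac{\varrho^n}{n!},\qquad \varrho=\frac{[UVU]}{m_1}=\int\frac{U_<U_>}{m_1}V\leq\frac14 .
\end{equation}
Since $(e^\varrho-1-\varrho)/\varrho$ is increasing,
\begin{equation}\label{tail}
\sum_{n\geq2}[U(VU)^n]\leq(4e^{1/4}-5)[UVU]\leq0.137\,[UVU].
\end{equation}
The same holds with $U$ and $V$ exchanged. This proves the second inequality in \eqref{key}.

For the first, note that $(f,g)\mapsto(e^{i\phi}f,e^{-i\phi}g)$ multiplies $b-c^*$ by $e^{i\phi}$. So it suffices to bound $\re(b-c^*)=\re(b-c)$ for arbitrary $f,g$ with $|f|=U$ and $|g|=V$. Write $f=Ue^{i\phi}$ and $g=-Ve^{i\psi}$ with real functions $\phi,\psi$. The linear terms of $\re(b-c)$ equal
\begin{equation}\label{linear}
m_1+m_2-\int U(1-\cos\phi)-\int V(1-\cos\psi).
\end{equation}
The cubic terms are the two integrals in $m_3$ with the extra factor $-\cos(\vartheta_1+\vartheta_2+\vartheta_3)$, where $\vartheta_j$ is the phase ($\phi$ or $\psi$) belonging to the $j$-th letter. For real $\vartheta_j$ and $\vartheta=(\vartheta_1+\vartheta_2)/2$,
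\[
\cos\vartheta_1+\cos\vartheta_2+\cos\vartheta_3-\cos(\vartheta_1+\vartheta_2+\vartheta_3)\leq2|\cos\vartheta|+2|\sin\vartheta|\leq2\sqrt2 .
\]
This is the elementary inequality familiar from Tsirelson's bound \cite{Tsirelson}. We rewrite it as
\[
-\cos(\vartheta_1+\vartheta_2+\vartheta_3)\leq-(3-2\sqrt2)+\sum_{j=1}^3(1-\cos\vartheta_j).
\]
The letter $U$ occurs in three positions: first and last in $[UVU]$, and in the middle of $[VUV]$. The same is true of $V$ with the words exchanged. Hence the cubic terms are at most
\begin{equation}\label{cubic}
-(3-2\sqrt2)m_3+\int w_1U(1-\cos\phi)+\int w_2V(1-\cos\psi),
\end{equation}
where
\[
w_1=U_<V_<+U_>V_>+V_<V_>,\qquad w_2=U_<V_<+U_>V_>+U_<U_> .
\]
With $z=\max(V_<,V_>)$, the conditions $m_1,m_2\leq1$ give $w_1\leq z+z(1-z)\leq1$. In the same way $w_2\leq1$. So the integrals in \eqref{cubic} are absorbed by those in \eqref{linear}. Together with \eqref{tail} this yields
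\[
\re(b-c)\leq m_1+m_2-(3-2\sqrt2-0.137)\,m_3\leq m_1+m_2-\frac{m_3}{30}. \qedhere
\]
\end{proof}

Now let $m_1,m_2<1$ and define
\[
\eta=2-m_1-m_2+\frac{m_3}{30},\qquad \lambda(k)=2-|b(k)-c(k)^*| .
\]
By Lemma \ref{lem-key}, $0<\eta\leq\lambda\leq2$. The next lemma keeps track of $\eta$, so that the final estimate stays uniform as $\eta\to0$. Its first item belongs to a known family of $L^1$ criteria for the absence of eigenvalues (see \cite{AKNS,Klaus}).

\begin{lemma}\label{lem-aux}
Let $u_0,v_0$ be Schwartz functions with $m_1,m_2<1$, $L^2$ norms at most $\Lambda$, and $[VU]\leq[UV]$. Then
\begin{itemize}
\item[\rm(a)] $0<|a|\leq3$ on $\overline{\C}_+$;
\item[\rm(b)] $|b|^2,|c|^2\leq1+K\eta$ and $|b^*+c|^2\lesssim\lambda$ on $\R$;
\item[\rm(c)] $\|b\|_2\lesssim\Lambda$, and $b(k)=\int\check b(y)e^{2iky}dy$ with $\|\check b\|_1\leq2$;
\item[\rm(d)] $\|d-1\|_2^2\lesssim\eta\Lambda^2$.
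\end{itemize}
\end{lemma}

\begin{proof}
(a) Both $[(UV)^n]$ and $[(VU)^n]$ are at most $(n!)^{-2}$, so $|a|\leq3$. On $\R$,
\[
\re(ad)=1+\re(bc)\geq1-\tfrac14|b-c^*|^2>0 .
\]
The same holds for the data $(\gamma u_0,\gamma v_0)$, $0\leq\gamma\leq1$. So $a$ has no real zero along this homotopy. Its winding number is therefore zero, and it has no zero in $\C_+$.

(b) The first claim follows from \eqref{key} and $m_3\leq30\eta$. Then
\[
|b^*+c|^2=2|b|^2+2|c|^2-(2-\lambda)^2\lesssim\eta+\lambda\lesssim\lambda .
\]

(c) Apply Plancherel's theorem in the first variable of $[f(gf)^n]$ and Minkowski's inequality in the others. The $L^2$ norm of this term is then at most $\sqrt\pi\,\Lambda\,[(VU)^n]$, which is summable. The same term is the Fourier transform of a function with $L^1$ norm at most $[U(VU)^n]$. So \eqref{fact} gives $\|\check b\|_1\leq e^{1/4}$.

(d) The product $[VU][UV]$ is the integral of $V(y_1)U(y_2)U(y_3)V(y_4)$ over $y_1>y_2$, $y_3>y_4$. Splitting it into $y_3>y_1$ and $y_1>y_3$ gives
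\[
[VU][UV]\leq m_2[UVU]+m_1[VUV]\leq m_3 .
\]
Since $[UV]+[VU]=m_1m_2$, we have $[VU]\leq m_1m_2/2\leq[UV]$. Therefore
\[
[VU]\leq m_1m_2[VU]+(1-m_1m_2)\leq2m_3+(2-m_1-m_2)\leq60\eta .
\]
Let $H(z)=\int V(y)U(y-z)\,dy$ for $z>0$, and $H(z)=0$ otherwise. Then $\|H\|_1=[VU]\leq1/2$ and $\|H\|_\infty\leq\Lambda^2$, so $\|H\|_2^2\leq60\eta\Lambda^2$. The term $[(gf)^n]$ equals $\int\check d_n(z)e^{-2ikz}dz$, where $|\check d_n|$ is at most the $n$-fold convolution of $H$. By Young's inequality $\|\check d_n\|_2\leq2^{1-n}\|H\|_2$. Summing over $n$ proves (d).
\end{proof}

\noindent\textit{Proof of Theorem \ref{th-global}.}
We use the form of the Riemann-Hilbert problem whose jump contains $b$ and $c$ in place of the reflection coefficients \cite{FT}. The argument is a quantitative version of Zhou's vanishing lemma \cite{Zhou}.

Suppose first that the data are Schwartz and $m_1,m_2<1$. We prove \eqref{bound} on the lifespan. The system is invariant under $(u,v)\mapsto(v^*,u^*)$, so it is enough to estimate $u$. It is also invariant under $y\mapsto-y$, which exchanges $[UV]$ and $[VU]$. So we may assume that Lemma \ref{lem-aux} applies.

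Fix $(y,s)$, put $B=b/E$ and $C=cE$, and define
\[
N=(N_1,N_2)=\Bigl(-\frac{\tilde\mu_{12}}a,\ \frac{\mu_{11}}a-1\Bigr),\qquad N^-=(N_1^-,N_2^-)=(-\mu_{12},\ \tilde\mu_{11}-1).
\]
By (a), $N$ lies in the Hardy space $H^2(\C_+)$, and $N^-$ lies in $H^2(\C_-)$. The first row of \eqref{scat} and $ad=1+BC$ give
\begin{equation}\label{W}
W_1:=N_1-BN_2=N_1^-+B,\qquad W_2:=N_2+CN_1=N_2^- .
\end{equation}
Below, integrals and norms are taken in $k\in\R$. Closing the contour in $\C_\pm$ and using \eqref{large}, we find that the principal value integrals of $N_1$ and $N_1^-$ are $\pi u/2$ and $-\pi u/2$. Hence
\begin{equation}\label{rec}
u(y,s)=\frac1\pi\int B+\frac1\pi\int BN_2 .
\end{equation}
The first term is $(e^{is\partial_y^2}\check b)(y)$, which is $\lesssim|s|^{-1/2}$ by (c).

To estimate the second term, put $e=2\re(N_1^*W_1+N_2^*W_2)$ and $\mathcal E=\int e<\infty$. Since $|B-C^*|=|b-c^*|$, we have pointwise
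\begin{align*}
e&=2|N|^2-2\re\bigl((B-C^*)N_1^*N_2\bigr)\geq\lambda|N|^2,\\
|W|^2&=e+(|c|^2-1)|N_1|^2+(|b|^2-1)|N_2|^2 .
\end{align*}
With (b) and $\eta\leq\lambda$, these imply
\begin{equation}\label{coercive}
\eta\|N\|_2^2+\|W\|_2^2+\|(b^*+c)N\|_2^2\lesssim\mathcal E .
\end{equation}
Next, $bc=a(d-1)+(a-1)$. Also $\int(a-1)N_j=0$, because both factors lie in $H^2(\C_+)$. So (a), (d) and \eqref{coercive} give
\begin{equation}\label{bc}
\Bigl|\int bcN_j\Bigr|\lesssim\Lambda\eta^{1/2}\|N\|_2\lesssim\Lambda\mathcal E^{1/2},\qquad j=1,2 .
\end{equation}
The two Hardy spaces are orthogonal, so \eqref{W} yields $\mathcal E=2\re\int B^*N_1$. We now use the identities
\[
B^*N_1=B^*W_1+b(b^*+c)N_2-bcN_2,\qquad BN_2=BW_2-bcN_1 .
\]
By (c), \eqref{coercive} and \eqref{bc}, the integral of each term on the right-hand sides is $\lesssim\Lambda\mathcal E^{1/2}$ in modulus. The first identity therefore gives $\mathcal E\lesssim\Lambda^2$. The second then gives $|\int BN_2|\lesssim\Lambda^2$. With \eqref{rec}, this proves \eqref{bound} on the lifespan.

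From \eqref{AKNS} we have $\bigl|\frac{d}{ds}\|u\|_2^2\bigr|\leq4\|uv\|_\infty\|u\|_2^2$, and the same for $v$. For $|s|\geq c_0\Lambda^{-4}$, \eqref{bound} gives $\|uv\|_\infty\lesssim\Lambda^4$. For smaller $|s|$ the local theory applies. By Gronwall's inequality,
\begin{equation}\label{L2}
\|u(s)\|_2+\|v(s)\|_2\leq K\Lambda e^{K\Lambda^4|s|},
\end{equation}
so the solution is global.

Finally, let the data be as in the theorem. Truncate them, mollify them, and multiply them by factors increasing to $1$. This gives Schwartz data with $L^1$ norms less than $1$ and $L^2$ norms at most $\Lambda$, which converge in $L^2$. By continuous dependence, \eqref{bound} and \eqref{L2} hold for the limiting solution on its lifespan. Then \eqref{L2} excludes blow-up. \qed

\section{Proof of Theorem \ref{th-blow}}\label{app-B}

We construct a function $\tau(y,s)$ that cannot vanish while the solution exists, and then show that it has a zero. Its asymptotics are computed by the steepest descent method of Deift and Zhou \cite{DZ}, which was adapted to the nonlocal NLS equation in \cite{RS1}. Write
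\[
\sL(z)=\begin{pmatrix}1&0\\ z&1\end{pmatrix},\qquad \sU(z)=\begin{pmatrix}1&z\\ 0&1\end{pmatrix}.
\]
We need the parabolic cylinder model of Its \cite{Its} with an unrestricted complex exponent, so we include its verification.

\begin{lemma}\label{lem-model}
Let $\rho_1,\rho_2,p\in\C$ satisfy $\rho_1\rho_2\neq0$ and $w:=1-\rho_1\rho_2=e^{2\pi ip}$. Let $G_0(\zeta)$ equal
\[
\sL(-\rho_1),\qquad \sU(\rho_2/w),\qquad \sL(\rho_1/w),\qquad \sU(-\rho_2)
\]
on the parts of $\{|\im\zeta|<|\re\zeta|\}$ in the first, second, third and fourth quadrant, and $I$ elsewhere. There are entire matrix functions $\Psi_\pm(\zeta)$ of determinant $1$, analytic in the parameters, with $\Psi_+=\Psi_-\sU(-\rho_2)\sL(\rho_1)$. Moreover, with $\Psi=\Psi_\pm$ in $\C_\pm$,
\begin{equation}\label{model}
\Psi G_0=\Bigl(I+\frac1\zeta\begin{pmatrix}0&\gamma_1\\ \gamma_2&0\end{pmatrix}+O(\zeta^{-2})\Bigr)\bigl(\zeta^pe^{-i\zeta^2/4}\bigr)^{\sigma_3},\qquad \zeta\to\infty,\quad |\arg\zeta|<\pi .
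\end{equation}
This is locally uniform in the parameters, and $\gamma_1,\gamma_2$ are analytic and nonzero.
\end{lemma}

\begin{proof}
Write $\omega^z=e^{i\pi z/4}$. The parabolic cylinder function $D_r$ satisfies \cite[Ch.~16]{WW}
\begin{gather*}
D_r(z)=z^re^{-z^2/4}\bigl(1+O(z^{-2})\bigr),\qquad |\arg z|\leq\pi/2,\\
D_r(z)=\omega^{-4r}D_r(-z)+\frac{\sqrt{2\pi}\,\omega^{-2r-2}}{\Gamma(-r)}D_{-r-1}(iz).
\end{gather*}
For $j=\pm1,\pm3$ put $F_j(r)=\omega^{jr}D_r(\omega^{-j}\zeta)$. The second formula gives
\begin{equation}\label{conn}
\begin{aligned}
F_3(r)-F_{-1}(r)&=\frac{\sqrt{2\pi}\,\omega^{2r-1}}{\Gamma(-r)}F_1(-r-1),\\
F_1(r)-F_{-3}(r)&=\frac{\sqrt{2\pi}\,\omega^{-2r-3}}{\Gamma(-r)}F_{-1}(-r-1).
\end{aligned}
\end{equation}
Since $w\neq1$, $p$ is not an integer. So the numbers
\[
\gamma_1=\frac{\sqrt{2\pi}\,\omega^{2p-1}}{\rho_1\Gamma(-p)},\qquad \gamma_2=\frac{\sqrt{2\pi}\,\omega^{2p+1}}{\rho_2\Gamma(p)}
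\]
are nonzero. Define
\[
\psi_j=\begin{pmatrix}F_j(p)\\ \gamma_2F_j(p-1)\end{pmatrix}\ \ (j=-1,3),\qquad
\psi_j=\begin{pmatrix}\gamma_1F_j(-p-1)\\ F_j(-p)\end{pmatrix}\ \ (j=1,-3).
\]
From \eqref{conn}, $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$ and $\rho_1\rho_2=-2ie^{i\pi p}\sin\pi p$, we obtain
\[
\psi_3=\psi_{-1}+\rho_1\psi_1,\qquad \psi_{-3}=\psi_1+\rho_2\psi_{-1}.
\]
Thus $\Psi_+=(\psi_3,\psi_1)$ and $\Psi_-=(\psi_{-1},\psi_{-3})$ have the stated jump. As $\arg\zeta$ increases from $-\pi$ to $\pi$ and crosses the odd multiples of $\pi/4$, the matrix $\Psi G_0$ equals in turn
\[
(\psi_3/w,\psi_{-3}),\quad(\psi_{-1},\psi_{-3}),\quad(\psi_{-1},\psi_1),\quad(\psi_3,\psi_1),\quad(\psi_3,\psi_{-3}/w).
\]
Each $\psi_j$ occurs only where $|\arg\zeta-j\pi/4|\leq\pi/2$ modulo $2\pi$. The factor $1/w$ compensates for the shift by $2\pi$ in the two outer sectors. This gives \eqref{model}. Finally, $\det\Psi_+=\det\Psi_-$ is entire and tends to $1$, so it equals $1$.
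\end{proof}

\noindent\textit{Proof of Theorem \ref{th-blow}.}
Suppose that the solution exists for all $s\geq0$.

\smallskip
\noindent\textit{Step 1: the Riemann-Hilbert problem.}
Put $\rho_1=c/a$, $\rho_2=b/d$ and $w=1-\rho_1\rho_2=1/(ad)$. Let $M=(\mu^{(1)}/a,\tilde\mu^{(2)})$ in $\C_+$ and $M=(\tilde\mu^{(1)},\mu^{(2)}/d)$ in $\C_-$. Then $\det M=1$ and $M\to I$ at infinity. By \eqref{scat}, on $\R$,
\begin{equation}\label{jump}
M_-^{-1}M_+=\sU(-\rho_2/E)\,\sL(\rho_1E)=\sL(\rho_1E/w)\,w^{\sigma_3}\,\sU\bigl(-\rho_2/(wE)\bigr).
\end{equation}
By (H1) there are finitely many eigenvalues $k_1,k_2,\dots$. At each of them one column of $M$ has a simple pole:
\[
\Res_{k_j}M^{(1)}=n_jE(k_j)M^{(2)}(k_j)\ \ (k_j\in\C_+),\qquad
\Res_{k_j}M^{(2)}=\frac{n_j}{E(k_j)}M^{(1)}(k_j)\ \ (k_j\in\C_-),
\]
with constants $n_j\neq0$.

Since the data have compact support, $a,b,c,d$ are entire. In every horizontal strip, $a,d\to1$ and $b,c\to0$ at infinity. Let $p=(2\pi i)^{-1}\log w$ be the branch near $\R$ that vanishes at $-\infty$. Using (H1)--(H3), fix $h>0$ so small that
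\begin{itemize}
\item $ad\neq0$ for $|\im k|\leq2h$;
\item $\rho_1\rho_2\neq0$ and $|p(k)-p(\xi)|\leq1/16$ for $|k-\xi|\leq2h$;
\item the eigenvalues are more than $4h$ away from $\R$ and from one another, and $\re k_j>\xi+4h$ for $j\geq2$.
\end{itemize}
We take $k_0=-y/(4s)$ and $s$ as coordinates, with $|k_0-\xi|\leq h/2$ and $s$ large. All error terms below are uniform in $k_0$. We have
\begin{equation}\label{E}
E=e^{-4isk_0^2}e^{4is(k-k_0)^2},\qquad |E|=e^{-8s(\re k-k_0)\im k}.
\end{equation}

\smallskip
\noindent\textit{Step 2: deformation.}
Let $\D$ be the disc of radius $h$ about $k_0$. For $j\geq2$, let $\D_j$ be the disc of radius $h$ about $k_j+k_0-\xi$. Put
\[
\Omega=\{k:|\im k|<\min(|\re k-k_0|,h)\},\qquad \zeta=\sqrt{8s}\,(k-k_0).
\]
In $\Omega$ let $G=e^{-i\theta\sigma_3}G_0(\zeta)e^{i\theta\sigma_3}$, with the entries $\rho_1,\rho_2,w$ of $G_0$ evaluated at $k$. In $\D_j$, following \cite{DKKZ}, let
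\[
G=\sL\Bigl(-\frac{n_jE(k_j)}{k-k_j}\Bigr)\ \ (k_j\in\C_+),\qquad G=\sU\Bigl(-\frac{n_jE(k_j)^{-1}}{k-k_j}\Bigr)\ \ (k_j\in\C_-).
\]
Elsewhere let $G=I$. Define also
\[
\Delta(k)=\exp\int_{-\infty}^{k_0}\frac{p(z)}{z-k}\,dz .
\]
Then $\Delta_+=\Delta_-w$ on $(-\infty,k_0)$, $\Delta\to1$ at infinity, and $\Delta^{\pm1}$ are uniformly bounded outside $\D$. By \eqref{jump}, $MG\Delta^{-\sigma_3}$ has no jump on $\R\setminus\{k_0\}$, and its only pole is $k_1$. Subtracting $p(k)$ from $p(z)$ on the segment $[k_0-2h,k_0]$ shows that
\[
\Delta(k)=(k-k_0)^{p(k)}e^{\chi(k)},\qquad |k-k_0|<2h,
\]
where $\chi$ is analytic in $k$ and jointly continuous in $(k,k_0)$.

On $\overline\D$ we use Lemma \ref{lem-model} with the parameters $\rho_1(k),\rho_2(k),p(k)$, and set
\[
P(k)=\varphi(k)^{\sigma_3}\Psi(\zeta)e^{i\theta\sigma_3},\qquad \varphi(k)=(8s)^{-p(k)/2}e^{\chi(k)+2isk_0^2},\qquad \varphi_0=\varphi(k_0).
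\]
Then $P$ has exactly the jump \eqref{jump}, so $MP^{-1}$ is analytic in $\D$. Define
\[
R=\varphi_0^{-\sigma_3}MP^{-1}\varphi_0^{\sigma_3}\ \text{ in }\D,\qquad
R=\varphi_0^{-\sigma_3}MG\Delta^{-\sigma_3}\varphi_0^{\sigma_3}\ \text{ outside }\D .
\]
This matrix tends to $I$ at infinity. Its only pole is at $k_1$, in the first column, with
\begin{equation}\label{res}
\Res_{k_1}R^{(1)}=\mathcal K R^{(2)}(k_1),\qquad
\mathcal K=\frac{n_1E(k_1)\varphi_0^2}{\Delta(k_1)^2}=\frac{n_1e^{2\chi(k_0)}}{\Delta(k_1)^2}(8s)^{-p(k_0)}e^{4is(k_1-k_0)^2}.
\end{equation}
It has a jump $R_+=R_-J$ on the contour $\Sigma$ formed by $\partial\D$, $\partial\Omega\setminus\D$ and the circles $\partial\D_j$. This contour is the translate by $k_0$ of a fixed one.

The factors $\varphi_0^{\pm1}$ grow at most like a power of $s$. So by \eqref{E}, $J-I$ is exponentially small in $L^1\cap L^\infty$ away from $\partial\D$. Orient $\partial\D$ clockwise. There $\zeta^pe^{-i\zeta^2/4}e^{i\theta}/\Delta=1/\varphi$, and \eqref{model} gives
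\begin{equation}\label{J}
J=\Bigl(\frac{\varphi}{\varphi_0}\Bigr)^{\sigma_3}\Bigl(I+\frac1\zeta\begin{pmatrix}0&\gamma_1(k)\\ \gamma_2(k)&0\end{pmatrix}+O(s^{-1})\Bigr)\Bigl(\frac{\varphi}{\varphi_0}\Bigr)^{-\sigma_3}.
\end{equation}
Since $|p(k)-p(k_0)|\leq1/8$, we have $(\varphi/\varphi_0)^{\pm2}=O(s^{1/8})$. Hence $J-I=O(s^{-3/8})$ in $L^1\cap L^\infty(\Sigma)$.

\smallskip
\noindent\textit{Step 3: the problem without the pole.}
We apply the small-norm theory of Riemann-Hilbert problems, that is, the Neumann series for the associated singular integral equation \cite{BC,DZ}. For large $s$ there is a unique $Z$, analytic off $\Sigma$, with $Z_+=Z_-J$ in the $L^2$ sense and $Z(\infty)=I$. It has determinant $1$ and depends continuously on $(k_0,s)$. For $|k-k_1|\leq h$,
\[
Z(k)=I+\frac1{2\pi i}\int_\Sigma\frac{J(z)-I}{z-k}\,dz+O(s^{-3/4}).
\]
In particular $Z-I=O(s^{-3/8})$ there. By \eqref{J}, $J_{12}=(\varphi/\varphi_0)^2\gamma_1/\zeta+O(s^{-7/8})$ on $\partial\D$. The leading term is meromorphic in $\D$, and its residue at $k_0$ gives
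\[
Z_{12}(k)=\frac{\gamma_1(k_0)}{\sqrt{8s}\,(k-k_0)}+O(s^{-3/4}).
\]
By Cauchy's estimates, with a prime denoting $\partial_k$,
\begin{equation}\label{wr}
\bigl(Z_{12}'Z_{22}-Z_{12}Z_{22}'\bigr)(k_1)=-\frac{\gamma_1(k_0)}{\sqrt{8s}\,(k_1-k_0)^2}\bigl(1+O(s^{-1/4})\bigr).
\end{equation}

\smallskip
\noindent\textit{Step 4: a function that cannot vanish.}
The matrix $RZ^{-1}$ has no jump, has at most a simple pole at $k_1$, and tends to $I$. By Liouville's theorem,
\[
R=\Bigl(I+\frac{X}{k-k_1}\Bigr)Z
\]
with a matrix $X$ independent of $k$. The regularity of $R^{(2)}$ and \eqref{res} give, at $k=k_1$,
\[
XZ^{(2)}=0,\qquad X\bigl(Z^{(1)}-\mathcal KZ^{(2)\prime}\bigr)=\mathcal KZ^{(2)}\neq0 .
\]
So $Z^{(1)}-\mathcal KZ^{(2)\prime}$ is not a multiple of the nonzero vector $Z^{(2)}$. The determinant of these two vectors is therefore nonzero:
\begin{equation}\label{tau}
\tau:=1-\mathcal K\bigl(Z_{12}'Z_{22}-Z_{12}Z_{22}'\bigr)(k_1)\neq0 .
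\end{equation}
This holds for all $|k_0-\xi|\leq h/2$ and all large $s$.

\smallskip
\noindent\textit{Step 5: a zero of $\tau$.}
By \eqref{res} and \eqref{wr},
\[
\tau-1=A(k_0)\,(8s)^{-p(k_0)-1/2}\,e^{4is(k_1-k_0)^2}\bigl(1+O(s^{-1/4})\bigr),
\]
where $A$ is continuous and nowhere zero. Put $\epsilon=k_0-\xi$. Then $\tau=1+e^{\Theta}$, where $\Theta$ is continuous in $(\epsilon,s)$ and
\[
\re\Theta=8\kappa\epsilon s+O(\log s),\qquad \im\Theta=-4(\kappa^2-\epsilon^2)s+O(\log s).
\]
Consider the rectangle $|\epsilon|\leq h/2$, $S\leq s\leq2S$, with $S$ large. On it $\epsilon^2\leq\kappa^2/64$. Let $\phi_S$ be an odd multiple of $\pi$ nearest to $-6\kappa^2S$. Then $\re\Theta$ is negative on the side $\epsilon=-h/2$ and positive on the side $\epsilon=h/2$. Likewise $\im\Theta-\phi_S$ is positive on $s=S$ and negative on $s=2S$. By the Poincar\'e-Miranda theorem, $\Theta=i\phi_S$ at some point of the rectangle. There $\tau=0$, which contradicts \eqref{tau}. Hence the solution blows up at a finite positive time. \qed

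\begin{thebibliography}{99}

\bibitem{Gross} E.P. Gross, Structure of a quantized vortex in boson systems, Il Nuovo Cimento, 20 (1961) 454-477.

\bibitem{Pitaevskii} L.P. Pitaevskii, Vortex lines in an imperfect Bose gas, Sov. Phys. JETP, 13 (1961) 451-454.

\bibitem{Gupta} M.R. Gupta, Exact inverse scattering solution of a non-linear evolution equation in a non-uniform medium, Phys. Lett. A, 72 (1979) 420-422.

\bibitem{Serkin} V.N. Serkin, A. Hasegawa, T.L. Belyaeva, Nonautonomous solitons in external potentials, Phys. Rev. Lett., 98 (2007) No.074102.

\bibitem{AM} M.J. Ablowitz, Z.H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett., 110 (2013) No.064105.

\bibitem{ZZM} Y.J. Zhang, D. Zhao, W.X. Ma, A unified inverse scattering transformation for the local and nonlocal nonautonomous Gross-Pitaevskii equations, J. Math. Phys., 58 (2017) No.013505.

\bibitem{LWZ} S.M. Liu, H. Wu, D.J. Zhang, New dynamics of the classical and nonlocal Gross-Pitaevskii equation with a parabolic potential, arXiv:2003.01865.

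\bibitem{Genoud} F. Genoud, Instability of an integrable nonlocal NLS, arXiv:1612.03139.

\bibitem{ZF} Y. Zhao, E.G. Fan, Existence of global solutions to the nonlocal Schr\"odinger equation on the line, arXiv:2207.04151.

\bibitem{RS2} Y. Rybalko, D. Shepelsky, Global conservative solutions of the nonlocal NLS equation beyond blow-up, arXiv:2209.11261.

\bibitem{Takaoka} H. Takaoka, On inverse scattering for the nonlocal nonlinear Schr\"odinger equation with slowly decaying data, arXiv:2607.11502.

\bibitem{MSU} S. Masaki, J. Segata, K. Uriya, Small-data global existence and polynomial $L^2$ growth for an integrable cubic Schr\"odinger system, arXiv:2612.12237.

\bibitem{CLW} J. Chen, Y.F. Lu, B.X. Wang, Global Cauchy problems for the nonlocal (derivative) NLS in $E^s_\sigma$, arXiv:2207.04485.

\bibitem{Niederer} U. Niederer, The maximal kinematical invariance group of the harmonic oscillator, Helv. Phys. Acta, 46 (1973) 191-200.

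\bibitem{Kundu} A. Kundu, Integrable nonautonomous nonlinear Schr\"odinger equations are equivalent to the standard autonomous equation, Phys. Rev. E, 79 (2009) No.015601.

\bibitem{Tsutsumi} Y. Tsutsumi, $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups, Funkcial. Ekvac., 30 (1987) 115-125.

\bibitem{AKNS} M.J. Ablowitz, D.J. Kaup, A.C. Newell, H. Segur, The inverse scattering transform-Fourier analysis for nonlinear problems, Stud. Appl. Math., 53 (1974) 249-315.

\bibitem{BC} R. Beals, R.R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math., 37 (1984) 39-90.

\bibitem{FT} L.D. Faddeev, L.A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, Berlin, (1987).

\bibitem{Tsirelson} B.S. Cirel'son, Quantum generalizations of Bell's inequality, Lett. Math. Phys., 4 (1980) 93-100.

\bibitem{Klaus} M. Klaus, On the eigenvalues of the Lax operator for the matrix-valued AKNS system, Oper. Theory Adv. Appl., 203 (2010) 289-323.

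\bibitem{Zhou} X. Zhou, The Riemann-Hilbert problem and inverse scattering, SIAM J. Math. Anal., 20 (1989) 966-986.

\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation, Ann. Math., 137 (1993) 295-368.

\bibitem{RS1} Y. Rybalko, D. Shepelsky, Long-time asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation, arXiv:1710.07961.

\bibitem{Its} A.R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, Sov. Math. Dokl., 24 (1981) 452-456.

\bibitem{WW} E.T. Whittaker, G.N. Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, Cambridge, (1927).

\bibitem{DKKZ} P. Deift, S. Kamvissis, T. Kriecherbauer, X. Zhou, The Toda rarefaction problem, Comm. Pure Appl. Math., 49 (1996) 35-83.

\end{thebibliography}
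\end{document}
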